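\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong openness from coherence]
{Strong openness from the coherence of multiplier ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce the strong openness theorem of Guan and Zhou from Nadel's
coherence theorem, applied to a single weight in one more variable.
\end{abstract}

\maketitle

\section{Introduction}

Consider a plurisubharmonic function $\varphi$ on a complex manifold
$X$. The holomorphic germs $f$ for which $|f|^{2}e^{-\varphi}$ is
locally integrable form the multiplier ideal sheaf
$\mathcal{I}(\varphi)$. Put
$$\mathcal{I}_{+}(\varphi):=\bigcup_{p>1}\mathcal{I}(p\varphi).$$
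Demailly \cite{Dem01,Dem12} asked whether the following holds.

\medskip
\emph{\textbf{Strong openness:} The sheaves $\mathcal{I}_{+}(\varphi)$
and $\mathcal{I}(\varphi)$ always coincide.}
\medskip

The case $\mathcal{I}(\varphi)=\mathcal{O}_{X}$ is the openness
conjecture of Demailly and Koll\'ar \cite{DK}, settled by Favre and
Jonsson \cite{FJ} on surfaces and by Berndtsson \cite{Ber} in general.
After the work of Jonsson and Musta\c{t}\u{a} \cite{JM} in dimension
two, Guan and Zhou \cite{GZ} answered Demailly's question in the
following equivalent local form. We write $\Delta^{n}_{r}$ for the
polydisc of radius $r$ about the origin $o\in\mathbb{C}^{n}$,
$\Delta^{n}$ for $\Delta^{n}_{1}$, and $\lambda_{n}$ for Lebesgue
measure on $\mathbb{C}^{n}$.

\begin{Theorem}[Guan--Zhou]
\label{t:main}
Suppose that $\varphi<0$ is plurisubharmonic on $\Delta^{n}$, that $F$
is holomorphic on $\Delta^{n}$, and that
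$$\int_{\Delta^{n}}|F|^{2}e^{-\varphi}d\lambda_{n}<+\infty.$$
Then for some $r\in(0,1)$ and some $p>1$,
$$\int_{\Delta^{n}_{r}}|F|^{2}e^{-p\varphi}d\lambda_{n}<+\infty.$$
\end{Theorem}

The proof in \cite{GZ}, and its simplifications by Hiep \cite{Hiep}
and Lempert \cite{Lem}, use the Ohsawa--Takegoshi theorem and
induction on $n$. Later proofs use twisted or Donnelly--Fefferman
estimates for $\bar\partial$ \cite{GZeff,Guan,NW}, or a sharp $L^{2}$
division theorem \cite{Tak}. Recently Chen \cite[\S3.1]{Chen26} gave a
short proof from a lemma underlying the stability of weighted Bergman
kernels, combined with the ideal theory of $\mathcal{O}_{o}$. He
reports that L.~Zhang and Z.~Zhang found this route independently.
Each of these arguments needs an $L^{2}$ estimate that is uniform over
a family of weights.

The proof below requires no such estimate, no regularization of
$\varphi$, no approximation of $F$, and no induction on $n$. Beyond
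elementary facts, it uses only the coherence of multiplier ideal
sheaves \cite{Nad}, which is already one of the preliminaries in
\cite{GZ}. We apply it once, to the weight
$$\varphi(z)+3\sum_{j\geq1}
\max\{\varepsilon_{j}\varphi(z),\log|w-4^{-j}|\}.$$
Integrability at the point $(o,4^{-j})$ gives the theorem with
$p=1+\varepsilon_{j}$, and the identity theorem in the variable $w$
prevents integrability from failing at all of these points. Unlike
\cite{GZeff,Guan,NW,Tak}, the argument gives no effective value of $p$.

Some of the ideas have antecedents. Berndtsson \cite{Ber} used
truncations of $\varphi$ depending on an auxiliary complex parameter.
Chen \cite{Chen16} used the analyticity of a non-integrability locus
in proving the case $F=1$, where it serves to place the cut-off
functions for a Donnelly--Fefferman estimate. The integration in
Step~3 is the familiar one behind the additivity of singularity
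exponents in separate variables (cf.\ \cite{DK}). Guan and Li
\cite{GL} used a series of similar shape to produce cluster points of
jumping numbers.

\section{Two facts needed in the proof}

Both facts in this section are classical.

\subsection{A small gain of integrability}

The first is a variant of de la Vall\'ee Poussin's observation that an
integrable function stays integrable after multiplication by a factor
of sufficiently slow growth.

\begin{Lemma}
\label{l:gain}
Let $\mu$ be a finite measure, and let $g\geq0$ be measurable and
finite $\mu$-almost everywhere. There are numbers
$\varepsilon_{j}\in(0,2^{-j})$, $j\geq1$, such that
$$\int\exp\Big(3\sum_{j\geq1}\min\{\varepsilon_{j}g,1\}\Big)d\mu<+\infty.$$
\end{Lemma}

\begin{proof}
Write $E_{k}=\exp(3\sum_{j=1}^{k}\min\{\varepsilon_{j}g,1\})$, so that
$E_{0}=1$ and $E_{k}\leq e^{3k}$. Suppose that
$\varepsilon_{1},\dots,\varepsilon_{k-1}$ have been chosen. As
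$\varepsilon_{k}\to0$, we have $E_{k}\to E_{k-1}$ almost everywhere.
By bounded convergence, we can choose $\varepsilon_{k}\in(0,2^{-k})$
with $\int E_{k}d\mu\leq\int E_{k-1}d\mu+2^{-k}$. Then
$\int E_{k}d\mu\leq1+\int d\mu$ for every $k$, and monotone
convergence finishes the proof.
\end{proof}

\subsection{Coherence and the non-integrability locus}

Let $\Phi\not\equiv-\infty$ be a plurisubharmonic function on a domain
$\Omega\subset\mathbb{C}^{m}$.

\begin{Theorem}[{Nadel \cite{Nad}; see \cite[Proposition 5.7]{Dem12}}]
\label{t:nadel}
The ideal sheaf $\mathcal{I}(\Phi)\subset\mathcal{O}_{\Omega}$ is
coherent.
\end{Theorem}

We need only the following consequence. For $F=1$ it goes back to
Bombieri \cite{Bom}; see \cite[Corollary 4.4.6]{Hor}.

\begin{Lemma}
\label{l:analytic}
For every holomorphic function $F$ on $\Omega$, the set
$$Z=\{x\in\Omega:\ |F|^{2}e^{-\Phi}
\text{ is integrable on no neighborhood of }x\}$$
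is a closed analytic subset of $\Omega$.
\end{Lemma}

\begin{proof}
Let $\mathcal{J}$ be the kernel of the morphism
$\mathcal{O}_{\Omega}\to\mathcal{O}_{\Omega}/\mathcal{I}(\Phi)$,
$h\mapsto hF$. It is a coherent ideal sheaf by Theorem \ref{t:nadel}.
Since $1\in\mathcal{J}_{x}$ exactly when $x\notin Z$, the set $Z$ is
the zero set of $\mathcal{J}$.
\end{proof}

\begin{Remark}
No openness statement enters Theorem \ref{t:nadel}, as its textbook
proof shows. On a ball $B\subset\subset\Omega$, the holomorphic
functions in $L^{2}(B,e^{-\Phi})$ generate an ideal sheaf
$\mathcal{G}\subset\mathcal{I}(\Phi)|_{B}$, which is coherent by the
strong Noetherian property. Given $f\in\mathcal{I}(\Phi)_{x}$ and
$k\geq1$, take a cut-off function $\chi$ with small support, equal to
$1$ near $x$. H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} solves
$\bar\partial u=f\bar\partial\chi$ with
$u\in L^{2}(B,e^{-\Phi}|\cdot-x|^{-2(m+k)})$. Then $\chi f-u$ is one of
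the generators of $\mathcal{G}$, and $u_{x}\in\mathfrak{m}_{x}^{k}$.
Hence $f\in\bigcap_{k}(\mathcal{G}_{x}+\mathfrak{m}_{x}^{k})
=\mathcal{G}_{x}$ by Krull's theorem. Only the finiteness of the norm
of $u$ is used here, and never its size.
\end{Remark}

\section{Proof of Theorem \ref{t:main}}

We construct a weight on the product of $\Delta^{n}$ with a disc, find
a suitable point of integrability, and integrate out the new variable.
We may assume $\varphi\not\equiv-\infty$, since otherwise $F\equiv0$.
Thus $\varphi$ is finite almost everywhere.

\subsection{Step 1: a weight in $n+1$ variables}

Lemma \ref{l:gain}, with $d\mu=|F|^{2}e^{-\varphi}d\lambda_{n}$ and
$g=-\varphi$, gives numbers $\varepsilon_{j}\in(0,2^{-j})$ such that
\begin{equation}
\label{e:gain}
\int_{\Delta^{n}}|F|^{2}
\exp\Big(-\varphi-3\sum_{j\geq1}\max\{\varepsilon_{j}\varphi,-1\}\Big)
d\lambda_{n}<+\infty.
\end{equation}
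Let $D=\{w\in\mathbb{C}:|w|<1/2\}$ and $w_{j}=4^{-j}$. On
$\Delta^{n}\times D$ define
\begin{equation}
\label{e:weight}
\Phi(z,w)=\varphi(z)+3\sum_{j\geq1}
\max\{\varepsilon_{j}\varphi(z),\log|w-w_{j}|\}.
\end{equation}
Every term is negative and plurisubharmonic, so the partial sums
decrease and $\Phi$ is plurisubharmonic. It is not identically
$-\infty$, because $\Phi(z,w)\geq4\varphi(z)$. By Lemma
\ref{l:analytic}, the non-integrability locus $Z$ of
$|F(z)|^{2}e^{-\Phi(z,w)}$ is a closed analytic subset of
$\Delta^{n}\times D$.

\subsection{Step 2: one of the points $(o,w_{j})$ lies outside $Z$}

The open set $U=\{w\in D:\operatorname{Re}w<-1/e\}$ is nonempty, and
on it $\log|w-w_{j}|>-1$ for every $j$. Hence on $\Delta^{n}\times U$
the function $|F|^{2}e^{-\Phi}$ is at most the integrand of
\eqref{e:gain}, and so it is integrable there.

The closed analytic subset $\{w\in D:(o,w)\in Z\}$ of the disc $D$
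therefore misses $U$. By the identity theorem, it has no accumulation
point in $D$. The points $w_{j}$ accumulate at $0\in D$, so
$(o,w_{j})\notin Z$ for some $j$. Fix this $j$, and choose
$r\in(0,1/4)$ such that $|F|^{2}e^{-\Phi}$ is integrable on
$$P=\Delta^{n}_{r}\times\{|w-w_{j}|<r\}.$$

\subsection{Step 3: integration in $w$}

Let $z\in\Delta^{n}_{r}$ with $\varphi(z)>-\infty$. The disc
$$\{w:|w-w_{j}|<re^{\varepsilon_{j}\varphi(z)}\}$$
lies in $\{|w-w_{j}|<r\}$ and has area
$\pi r^{2}e^{2\varepsilon_{j}\varphi(z)}$. On this disc the $j$-th
maximum in \eqref{e:weight} equals $\varepsilon_{j}\varphi(z)$. The
other maxima are negative, so
$\Phi(z,w)\leq(1+3\varepsilon_{j})\varphi(z)$ there. Tonelli's theorem
now gives
$$\pi r^{2}\int_{\Delta^{n}_{r}}|F|^{2}
e^{-(1+\varepsilon_{j})\varphi}d\lambda_{n}
\leq\int_{P}|F|^{2}e^{-\Phi}d\lambda_{n+1}<+\infty.$$
This is the assertion of Theorem \ref{t:main}, with
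$p=1+\varepsilon_{j}$. \qed

\end{document}
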